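\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Singular Radon transforms with measurable coefficients]{Singular Radon transforms with measurable polynomial coefficients in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20. Secondary: 42B25, 44A12}
\keywords{Hilbert transforms along variable curves, Stein--Wainger theorem, square functions, sparse stopping times}

\begin{document}

\begin{abstract}
We consider singular integrals on $\R^d\times\R^m$ along the surfaces $(t,P_x(t))$, where $P_x$ is a polynomial map without linear terms whose coefficients are arbitrary measurable functions of $x\in\R^d$. These operators are bounded on $L^2$ by a theorem of Stein and Wainger \cite{SW01}. Their $L^p$ theory was developed in the plane by Guo, Hickman, Lie and Roos \cite{GHLR} and by Lie \cite{Lie}. We prove that they are bounded on $L^p$ for $2\le p<\infty$, together with their maximal truncations, in every dimension $d$ and every codimension $m$.
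\end{abstract}

\maketitle

\section{Introduction and main results}

Singular integrals along a family of curved submanifolds have a well developed $L^p$ theory when the family depends smoothly on the base point \cite{SW78,CNSW}. If the dependence is only measurable, no $L^p$ bound survives, even for parabolas in the plane \cite[Remark 1.1]{GHLR}. Between these extremes lie the families which are measurable in some of the variables and constant in the others. Their polynomial model is
\begin{equation}\label{defT}
Tf(x,y)=\mathrm{p.v.}\int_{\R^d}f\big(x-t,y-P_x(t)\big)K(t)\dd t,
\qquad P_x(t)=\sum_{2\le|\alpha|\le\kappa}a_\alpha(x)t^\alpha,
\end{equation}
where $(x,y)\in\R^d\times\R^m$, $K$ is a Calder\'on--Zygmund kernel, and the coefficients $a_\alpha:\R^d\to\R^m$ are measurable.

A Fourier transform in $y$ turns \eqref{defT} into a singular integral with the polynomial phase $\eta\cdot P_x(t)$. Hence $T$ is bounded on $L^2$ for all $d$ and $m$, by the Stein--Wainger theorem on Carleson type operators \cite{SW01}. This argument gives nothing when $p\ne2$. In the plane, $d=m=1$, bounds for $1<p<\infty$ were proved by Guo, Hickman, Lie and Roos \cite{GHLR} for monomials. Lie \cite{Lie} extended them to a class of non-flat curves containing all the polynomials in \eqref{defT}. The planar operator with $P_x(t)=u(x)t$ is the subject of the theorem of Bateman and Thiele \cite{BT}.

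The planar proofs start from a Littlewood--Paley decomposition in $y$, which serves all $x$ at once. When $m\geq2$, the decomposition suited to the point $x$ runs along the vectors $a_\alpha(x)$, and these may turn arbitrarily with $x$. Square function estimates involving arbitrary directions are in general false, because of Besicovitch sets \cite{Fef71}. We know of no published bound with $p\neq2$ for general coefficients in codimension $m\ge2$, even for the parabolas $(t,t^2u(x))$. In this article we settle the case $2<p<\infty$ for all $d$ and $m$.

We use kernels $K=\sum_{j\in\Z}K_j$, where the $C^1$ functions $K_j$ satisfy
\begin{equation}\label{kernel}
\operatorname{supp}K_j\subset\{|t|\le2^j\},\qquad |K_j|+2^j|\nabla K_j|\le2^{-jd},\qquad\int K_j=0 .
\end{equation}
The Hilbert kernel, and every homogeneous $C^1$ Calder\'on--Zygmund kernel, is a constant multiple of such a sum. Let $T_j$ be the operator \eqref{defT} with kernel $K_j$, and let
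\[
T_*f=\sup_{r\le s}\Big|\sum_{j=r}^sT_jf\Big| .
\]

\begin{theorem}\label{thmmain}
Let $d,m\ge1$, $\kappa\ge2$ and $2\le p<\infty$. There is a constant $C=C(d,m,\kappa,p)$ such that
\[
\|T_*f\|_{L^p(\R^{d+m})}\le C\|f\|_{L^p(\R^{d+m})}
\]
for all measurable $a_\alpha:\R^d\to\R^m$ and all kernels satisfying \eqref{kernel}.
\end{theorem}

The series $\sum_jT_jf$ converges everywhere for Schwartz functions, so it converges almost everywhere and in norm for $f\in L^p$, $2\le p<\infty$. Write $T_P$ for the operator with a fixed polynomial $P$. Since the coefficients in Theorem \ref{thmmain} are arbitrary, for Schwartz $f$ we obtain
\[
\Big\|\sup_P\|T_Pf(x,\cdot)\|_{L^p(\R^m)}\Big\|_{L^p(\R^d)}\le C\|f\|_{L^p(\R^{d+m})},
\]
where $P$ ranges over all polynomial maps $\R^d\to\R^m$ of degree at most $\kappa$ without constant and linear terms. This is the Stein--Wainger inequality with modulations replaced by translations of $L^p(\R^m)$.

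The main step is a square function estimate in which curvature plays no role. Let $\E_n$ be the conditional expectation in $x$ on the dyadic cubes of side $2^n$, and let $D=-i\nabla_y$, so that
\[
\psi(b\cdot D)g(y)=\int_\R g(y-sb)\check\psi(s)\dd s,\qquad b\in\R^m .
\]
When $b$ depends on $x$, this operator acts for each fixed $x$, after all operators written to its right.

\begin{theorem}\label{thmsq}
Let $\psi\in C_c^\infty(\R\setminus\{0\})$, $\gamma\ge1$ and $2\le p<\infty$. For every measurable $a:\R^d\to\R^m$,
\[
\Big\|\Big(\sum_{n\in\Z}\big|\psi\big(2^{\gamma n}a(x)\cdot D\big)\E_nf\big|^2\Big)^{1/2}\Big\|_p\le C(d,m,\gamma,\psi,p)\|f\|_p .
\]
\end{theorem}

We do not reach the range $1<p<2$, and our constants depend on $m$. The restriction $p\ge 2$ in Theorem \ref{thmmain} comes only from Theorem \ref{thmsq}.

Section \ref{secred} deduces Theorem \ref{thmmain} from Theorem \ref{thmsq}. Following \cite{GHLR,Lie}, it interpolates $L^2$ decay against logarithmic bounds for shifted operators. The rest of the paper proves Theorem \ref{thmsq} by improving the decay of the distribution function one power at a time. Where the square function exceeds $2\lambda$, most of it is accumulated after the smaller scales have already contributed $\lambda$. By induction, the latter event has small density in any parallelepiped containing the relevant vectors $2^{\gamma n}a(x)$, for most $x$. We turn this information into a weighted $L^2$ estimate by means of $m$ successive Littlewood--Paley decompositions, whose directions are chosen by sparse stopping times. All these decompositions take place in $L^2$, so that no maximal inequality over the chosen directions is needed. The tools are in Section \ref{sectools} and the induction is in Section \ref{secpf}.

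Throughout, $\widehat f(x,\eta)$ and the word \emph{spectrum} refer to the Fourier transform in $y$, and $*$ is convolution in $x$. Implicit constants never depend on the coefficients.

\section{Reduction to the square function}\label{secred}

In this section we assume Theorem \ref{thmsq}. Set $B=2^{\kappa+1}$, and fix a smooth $\varphi$ supported in the unit ball of $\R^d$ with $\int\varphi=1$. Put $\varphi_n=2^{-nd}\varphi(2^{-n}\cdot)$. A \emph{bump} is a $C^1$ function $k$ supported in the unit ball with $|k|+|\nabla k|\le1$. For $h\in\R^d$ let
\[
A_n^{k,h}f(x,y)=\int f\big(x-2^n(h+t),y\big)k(t)\dd t .
\]
We begin with three standard facts.

\begin{lemma}\label{lemstd}
Let $1<p<\infty$, $2\le\gamma\le\kappa$, and let $b_n=2^{\gamma n}a$ for a fixed $a\in\R^m$.
\begin{itemize}
\item[(a)] If $\omega\in C^2$ is supported in $[-B,B]$ and $\rho\in\R$, then
\[
\big\|\big(e^{-i\rho b_n\cdot D}\omega(b_n\cdot D)g_n\big)_n\big\|_{L^p(\ell^2)}\lesssim\log(2+|\rho|)\|\omega\|_{C^2}\|(g_n)_n\|_{L^p(\ell^2)} .
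\]
\item[(b)] If $k_n$ are bumps, then
\[
\big\|\big(A_n^{k_n,h}f-({\textstyle\int}k_n)\E_nf\big)_n\big\|_{L^p(\ell^2)}\lesssim\log(2+|h|)\|f\|_p .
\]
\item[(c)] If $(g_n)$ is a finite sequence and $g_n$ has spectrum in $\{1\le|b_n\cdot\eta|\le B\}$, then $\|\sup_r|\sum_{n\ge r}g_n|\|_p\lesssim\|(g_n)_n\|_{L^p(\ell^2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (c) we may take $m=1$ and $a=1$, by Fubini's theorem. Estimate (a) is trivial for $p=2$. The $n$-th kernel is an $L^1$-normalized dilate of $\check\omega(\cdot-\rho)$, and $|\check\omega(s)|+|\check\omega'(s)|\lesssim\|\omega\|_{C^2}(1+s^2)^{-1}$. Normalize $\|\omega\|_{C^2}=1$. In H\"ormander's condition with increment $z$, this kernel contributes at most a constant times
\[
\min\{|z|/b_n,\ 1,\ (2+|\rho|)b_n/|z|\}.
\]
The sum over $n$ is $O(\log(2+|\rho|))$, and vector-valued Calder\'on--Zygmund theory gives (a).

In (b) we may replace $\E_nf$ by $\varphi_n*f$, since $(\varphi_n*f-\E_nf)_n$ has $L^p(\ell^2)$ norm $\lesssim\|f\|_p$ by \cite{JSW}. The Fourier transform of $k_n(\cdot-h)-(\int k_n)\varphi$ is $O(\min\{(1+|h|)|\xi|,1,|\xi|^{-1}\})$. This gives (b) for $p=2$, and H\"ormander's condition is checked as before.

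For (c), split the indices into $O(1)$ arithmetic progressions. Within each, the partial sums are smooth low frequency projections of the full sum. The maximal theorem and the Littlewood--Paley inequality conclude the proof.
\end{proof}

From now on $b_{n,\alpha}(x)=2^{n|\alpha|}a_\alpha(x)$, where $2\le|\alpha|\le\kappa$. Call a tuple $(\omega_\alpha)$ of $C^2$ functions \emph{admissible} if all are supported in $[-B,B]$ and at least one vanishes on $[-1,1]$.

\begin{proposition}\label{propmodel}
Let $2\le p<\infty$, $n_0\in\Z$, $h\in\R^d$, $\rho_\alpha\in\R$, and let $k_n$ be bumps. For an admissible tuple put
\[
\Omega_n=\prod_\alpha e^{-i\rho_\alpha b_{n,\alpha}\cdot D}\omega_\alpha(b_{n,\alpha}\cdot D).
\]
Then
\[
\big\|\big(\Omega_nA_{n+n_0}^{k_n,h}f\big)_n\big\|_{L^p(\ell^2)}\lesssim\log^C(2+|\rho|+|h|)\prod_\alpha\|\omega_\alpha\|_{C^2}\,\|f\|_p .
\]
\end{proposition}

\begin{proof}
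Apply Lemma \ref{lemstd}(a) for each fixed $x$ and each $\alpha$. It shows that $(\Omega_n)$ acts on $L^p(\R^{d+m};\ell^2)$ with a bound of the stated form. By Lemma \ref{lemstd}(b), it remains to treat $(\Omega_n\E_{n+n_0}f)_n$. Suppose $\omega_\alpha$ vanishes on $[-1,1]$, and fix $\psi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ for $1\le|\tau|\le B$. Then $\Omega_n=\Omega_n\psi(b_{n,\alpha}\cdot D)$. Theorem \ref{thmsq} applies with $\gamma=|\alpha|$ and $a=2^{-n_0|\alpha|}a_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Each $T_j$ is bounded on $L^p$ by Minkowski's inequality. We may therefore assume that only finitely many $K_j$ are nonzero and that $f$ is a Schwartz function. It suffices to estimate $\sup_r|\sum_{j\ge r}T_jf|$.

Fix a smooth $\phi$ with $\one_{[-1,1]}\le\phi\le\one_{[-2,2]}$, and set
\[
\Phi_n=\prod_\alpha\phi(b_{n,\alpha}\cdot D),\qquad\Delta_n=\Phi_{n-1}-\Phi_n,\qquad K_{\ge n}=\sum_{j\ge n}K_j .
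\]
Let $F_n^l=T_{n+l}f$ for $l\ge0$, and $F_n^l=T_{n+l}f-K_{n+l}*f$ for $l<0$. For each $x$ we have, in $L^2(\R^m)$,
\[
T_jf=\Phi_j(K_j*f)+\sum_{l\in\Z}\Delta_{j-l}F_{j-l}^l .
\]
Indeed, this is trivial if $P_x=0$. Otherwise $\sum_{n\le j}\Delta_n=\mathrm{Id}-\Phi_j$ and $\sum_{n>j}\Delta_n=\Phi_j$. Summation by parts now gives
\begin{equation}\label{split}
\sum_{j\ge r}T_jf=\Phi_r(K_{\ge r}*f)-\sum_{n>r}\Delta_n(K_{\ge n}*f)+\sum_{l\in\Z}\ \sum_{n\ge r-l}\Delta_nF_n^l .
\end{equation}
For fixed $x$, the first term is dominated by a composition of one-dimensional maximal operators in the directions $a_\alpha(x)$, applied to $\sup_r|K_{\ge r}*f|$. Its supremum in $r$ thus has $L^p$ norm $\lesssim\|f\|_p$.

By telescoping the product, $\Delta_n$ is a sum of $O(1)$ operators
\[
\Delta_n'=\prod_\alpha\omega_\alpha(b_{n,\alpha}\cdot D)
\]
with fixed admissible tuples. In view of Lemma \ref{lemstd}(c), it is enough to show that for some $\epsilon>0$
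\begin{align}
\big\|\big(\Delta_n'(K_{\ge n}*f)\big)_n\big\|_{L^p(\ell^2)}&\lesssim\|f\|_p,\label{low}\\
\big\|\big(\Delta_n'F_n^l\big)_n\big\|_{L^p(\ell^2)}&\lesssim2^{-\epsilon|l|}\|f\|_p .\label{high}
\end{align}

\emph{Proof of \eqref{low}.} Let $g=K*f$, so that $\|g\|_p\lesssim\|f\|_p$. Then
\[
K_{\ge n}*f=\varphi_n*g+\sum_{l\in\Z}k_{n,l}*f,\qquad k_{n,l}=\one_{l\ge0}K_{n+l}-\varphi_n*K_{n+l}.
\]
Proposition \ref{propmodel} handles $\varphi_n*g$. The kernel $k_{n,l}$ is the $L^1$-normalized dilate, by $2^{n+\max(l,0)+1}$, of a bounded multiple of a bump with mean zero and supremum $O(2^{-|l|})$. Hence $f\mapsto(k_{n,l}*f)_n$ has norm $O(2^{-|l|/2})$ from $L^2$ to $L^2(\ell^2)$, by Plancherel's theorem. By Lemma \ref{lemstd}(b), it has norm $O(1)$ from $L^{2p}$ to $L^{2p}(\ell^2)$. Interpolation and Lemma \ref{lemstd}(a) give \eqref{low}.

\emph{Proof of \eqref{high} for $l<0$.} Put $j=n+l$ and $\widetilde K_j(s)=2^{jd}K_j(2^js)$, which is a bump. We have
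\begin{equation}\label{Tj}
T_jf(x,\cdot)=\int\exp\Big(-i\sum_\alpha2^{l|\alpha|}s^\alpha\,b_{n,\alpha}(x)\cdot D\Big)f(x-2^js,\cdot)\,\widetilde K_j(s)\dd s .
\end{equation}
Apply $\Delta_n'$ and expand the exponential in its Taylor series, indexed by tuples $\mu=(\mu_\alpha)$ of nonnegative integers. The term $\mu=0$ is $\Delta'_n(K_j*f)$. Every other term is $(-i)^{|\mu|}/\mu!$ times an operator from Proposition \ref{propmodel}, with $\rho=0$, $h=0$, symbols $\tau^{\mu_\alpha}\omega_\alpha(\tau)$, and kernel $\widetilde K_j(s)\prod_\alpha(2^{l|\alpha|}s^\alpha)^{\mu_\alpha}$. Its norm is $O(4^lC^{|\mu|}/\mu!)$, and we sum over $\mu$.

\emph{Proof of \eqref{high} for $l\ge0$.} Let $R=2^{\kappa l}$. In \eqref{Tj} substitute $s=\sigma+t/R$, and integrate against $\varphi(t)\dd t\dd\sigma$ instead of $\mathrm ds$. Only $|\sigma|\le2$ contributes. For fixed $\sigma$ write
\[
2^{l|\alpha|}(\sigma+t/R)^\alpha=\rho_\alpha+c_\alpha(t),\qquad\rho_\alpha=2^{l|\alpha|}\sigma^\alpha .
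\]
Then $|\rho|\lesssim R$, and $|c_\alpha|+|\nabla c_\alpha|\lesssim1$ on the unit ball. Expand the exponential of $-i\sum_\alpha c_\alpha(t)b_{n,\alpha}\cdot D$ as before. Proposition \ref{propmodel}, with $h=R\sigma$ and $n_0=l-\kappa l$, yields
\begin{equation}\label{poly}
\big\|\big(\Delta_n'F_n^l\big)_n\big\|_{L^p(\ell^2)}\lesssim(1+l)^C\|f\|_p,\qquad2\le p<\infty .
\end{equation}

For decay we use the following estimate of Stein and Wainger. There is $\epsilon_0>0$ such that, for $\Lambda\ge1$,
\[
\Big\|\sup_j\ \sup_{\max|\lambda_\alpha|\ge\Lambda}\Big|\int g(x-2^js)\,e^{-i\sum_{2\le|\alpha|\le\kappa}\lambda_\alpha s^\alpha}\widetilde K_j(s)\dd s\Big|\Big\|_{L^2(\R^d)}\lesssim\Lambda^{-\epsilon_0}\|g\|_2 .
\]
This is \cite[Theorem 1]{SW01}, in the form with bumps depending on the scale that is used there to prove Theorem 2. For fixed $(x,\eta)$, the symbol of $\Delta_n'$ is nonzero for $O(1)$ values of $n$. For these, some $|b_{n,\alpha}(x)\cdot\eta|$ is at least $1$, so the phase in \eqref{Tj} has a coefficient of size at least $4^l$. By Plancherel's theorem in $y$, \eqref{high} holds for $p=2$ with $\epsilon=2\epsilon_0$. Interpolation with \eqref{poly} at the exponent $2p$ completes the proof.
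\end{proof}

\section{Weighted and sparse decompositions}\label{sectools}

We fix the setting of Theorem \ref{thmsq} for the rest of the paper. Multiplying $a$ by a constant and renormalizing $\psi$, we assume that
\[
|\psi|\le1,\qquad\operatorname{supp}\psi\subset\{c_0\le|\tau|\le1\}
\]
for some $c_0>0$. By monotone convergence and a dyadic dilation in $x$, we restrict the sum to $0\le n\le n_*$. No constant will depend on $n_*$. By approximation and Fatou's lemma, we assume that $a$ takes finitely many values. Put
\[
b_n(x)=2^{\gamma n}a(x),\qquad L_nf=\psi(b_n\cdot D)\E_nf,\qquad\mathbb X=\R^d\times\{0,\dots,n_*\}.
\]
For fixed $(x,\eta)$, there are $O(1)$ values of $n$ with $\psi(b_n(x)\cdot\eta)\ne0$.

A \emph{cube} is a dyadic cube in $\R^d$ of side $2^n$ with $0\le n\le n_*$. The one of side $2^n$ containing $x$ is $J_n(x)$, and $\langle g\rangle_J$ is the average of $g$ over $J$. We shall use the dyadic Carleson embedding theorem: for $\mu_U\ge0$,
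\begin{equation}\label{CET}
\sum_{U\subset J}\mu_U\le\epsilon|J|\ \text{ for all cubes }J\quad\Longrightarrow\quad\sum_U\mu_U|\langle g\rangle_U|^2\le4\epsilon\|g\|_2^2 .
\end{equation}

The first tool is a Littlewood--Paley inequality for arbitrary weights. Fix a smooth $\chi\ge0$ supported in $\{1/2\le|\tau|\le2\}$ with $\sum_k\chi(2^k\tau)=1$ for $\tau\ne0$. Denote the Poisson average along $v\in\R^m$ by
\[
\Pi_vw(y)=\frac1\pi\int_\R w(y-sv)\frac{\mathrm ds}{1+s^2}.
\]

\begin{lemma}\label{lemLP}
Let $0<\theta<1$, $v\ne0$, $0\le w\le1$ and $F\in L^2(\R^m)$. Then
\[
\int w|F|^2\lesssim_\theta\sum_{k\in\Z}\int(\Pi_{2^kv}w)^\theta\,|\chi(2^kv\cdot D)F|^2 .
\]
\end{lemma}

It will be essential that the right side contains an average of $w$ at the scale of the frequency piece, and no maximal function. The proof is a Bellman function argument along the heat flow, as in \cite{PV}; see also \cite{BO} for square functions.

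\begin{proof}
By Fubini's theorem we may take $m=1$ and $v=1$. By dominated convergence we may assume that $w$ is bounded away from zero. Let $U$ and $W$ be the heat extensions of $F$ and $w$, and let a prime denote $\partial_y$. Integration by parts gives
\[
-\frac{\mathrm d}{\mathrm dt}\int W^\theta|U|^2=\int W^\theta\Big(2|U'|^2+4\theta\frac{W'}W\operatorname{Re}(\overline UU')-\theta(1-\theta)\Big(\frac{W'}W\Big)^2|U|^2\Big).
\]
The bracket is at most $(2+\frac{4\theta}{1-\theta})|U'|^2$. Since $w\le w^\theta$, we obtain
\begin{equation}\label{heat}
\int w|F|^2\lesssim_\theta\int_0^\infty\!\!\int W^\theta|U'|^2\dd y\dd t .
\end{equation}

Let $F_k=\chi(2^kD)F$, $c_l=\min(2^l,2^{-2l})$ and $4^j\le t\le4^{j+1}$. On the spectrum of $F_k$, the operator $2^j\partial_ye^{t\partial_y^2}$ agrees with a convolution whose kernel is $O(c_{j-k})$ times that of $\Pi_{2^k}$. By the Cauchy--Schwarz inequality,
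\[
4^j|U'|^2\lesssim\sum_kc_{j-k}\,\Pi_{2^k}|F_k|^2 .
\]
Moreover $W\lesssim\Pi_{2^j}w$, and $\Pi_{2^k}\Pi_{2^j}w=\Pi_{2^k+2^j}w\le(1+2^{j-k})\Pi_{2^k}w$. Jensen's inequality therefore gives $\Pi_{2^k}(W^\theta)\lesssim(1+2^{j-k})(\Pi_{2^k}w)^\theta$. Insert these bounds in \eqref{heat} and use $\sum_lc_l(1+2^l)<\infty$.
\end{proof}

The second tool replaces a continuum of frequencies by a finite set. Given $v_1,\dots,v_i\in\R^m$ with $1\le i\le m$, let
\[
\Gamma(s)=\{\eta\in\R^m:\ v_i\cdot\eta=1,\ \ |v_r\cdot\eta|\le s\text{ for }r<i\}.
\]

\begin{lemma}\label{lemnet}
Let $J$ be a cube and $0<\delta\le1$. There is a set $Z_J\subset\Gamma(4m)$ with $O(\delta^{2-2m})$ elements such that for every $\eta\in\Gamma(4)$ some $\zeta\in Z_J$ satisfies
\[
\big|\{x\in J:\ |a(x)\cdot\zeta|>m|a(x)\cdot\eta|\}\big|\le\delta|J| .
\]
\end{lemma}

\begin{proof}
We use the arrangement generated by a sample, a familiar device in computational geometry \cite{Cla,HW}. Let $\nu$ be the distribution of $a(x)$ for $x$ uniform in $J$. The positivity sets of quadratic forms on $\R^m$ have Vapnik--Chervonenkis dimension $O_m(1)$. By the $\epsilon$-net theorem \cite{HW}, there is a set $X\subset\R^m$ of $O(\delta^{-1}\log(2/\delta))$ points which meets each such set of $\nu$-measure greater than $\delta$. Add to $X$ the vectors $v_1,\dots,v_i$ and a basis of $\R^m$.

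Given $\eta\in\Gamma(4)$, choose signs $\varepsilon_u=\pm1$ with $\varepsilon_u\,u\cdot\eta\ge0$ for $u\in X$. The polyhedral cone
\[
\{\xi:\ \varepsilon_u\,u\cdot\xi\ge0\text{ for all }u\in X\}
\]
contains $\eta$ and contains no line. By Carath\'eodory's theorem, $\eta$ is a sum of at most $m$ vectors $\xi$ lying on its extreme rays. Since the signs agree, each summand satisfies $|u\cdot\xi|\le|u\cdot\eta|$ for all $u\in X$. One of them has $v_i\cdot\xi\ge1/m$. For this one, $\zeta=\xi/(v_i\cdot\xi)$ satisfies
\[
|u\cdot\zeta|\le m|u\cdot\eta|,\qquad u\in X .
\]
In particular $\zeta\in\Gamma(4m)$. The set $\{u:(u\cdot\zeta)^2-m^2(u\cdot\eta)^2>0\}$ misses $X$, so it has $\nu$-measure at most $\delta$. Finally, $\zeta$ is determined by $v_i\cdot\zeta=1$ and by $m-1$ equations $u\cdot\zeta=0$ with $u\in X$. Hence at most $(\#X)^{m-1}$ vectors $\zeta$ occur.
\end{proof}

We now apply Lemma \ref{lemnet} along a sparse family of cubes. The selection of dense sets below is in the spirit of Fefferman's mass decomposition \cite{Fef73}.

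\begin{proposition}\label{propsel}
Let $v_1,\dots,v_i\in\R^m$ and $0<\delta\le1$. There are countably many pairwise disjoint measurable sets $\mathcal P_\tau\subset\mathbb X$, vectors $\zeta_\tau\in\Gamma(4m)$, and linear operators $R_\tau$ acting in the variable $x$, with the following properties for $g\in L^2(\R^{d+m})$.
\begin{itemize}
\item[(i)] If $(x,n)\in\mathcal P_\tau$, then $|b_n(x)\cdot\zeta_\tau|\le2m$ and $\E_nR_\tau g(x,\cdot)=\E_ng(x,\cdot)$.
\item[(ii)] $\sum_\tau\|R_\tau g\|_2^2\lesssim\delta^{-2m}\|g\|_2^2$.
\item[(iii)] Suppose that $|v_r\cdot\eta|\le2$ for $r<i$ and $|v_i\cdot\eta|\ge1/2$ on the spectrum of $g$. Then, with $\mathcal N=\mathbb X\setminus\bigcup_\tau\mathcal P_\tau$,
\[
\sum_n\iint\one_{\mathcal N}(x,n)|L_ng|^2\dd x\dd y\lesssim\delta\|g\|_2^2 .
\]
\end{itemize}
The implicit constants do not depend on $v_1,\dots,v_i$ or $\delta$.
\end{proposition}

\begin{proof}
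\emph{Construction.} Fix a cube $I$, and examine the cubes $J\subset I$ in order of decreasing side $2^j$. Call $J$ \emph{$I$-selected} if there is $\eta_J\in\Gamma(4)$ for which the set
\[
E_J=\{x\in J:\ |b_j(x)\cdot\eta_J|\le2\}\setminus\bigcup\{E_{J'}:\ J'\supsetneq J\text{ is $I$-selected}\}
\]
has measure at least $\delta|J|$. In that case fix one such $\eta_J$, and add it to the set $Z_J$ from Lemma \ref{lemnet}. The sets $E_J$ are disjoint, so the measures of the $I$-selected cubes add up to at most $|I|/\delta$.

Let $G=\lceil2/\delta\rceil$. The \emph{successors} of $I$ are the $I$-selected cubes strictly contained in exactly $G$ other $I$-selected cubes. They are disjoint, and their total measure is at most $|I|/(G\delta)\le|I|/2$. Let $\mathcal R(I)$ consist of the cubes in $I$ which are not contained in a successor. Each point lies in at most $G$ of the $I$-selected cubes of $\mathcal R(I)$.

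Start from the cubes of side $2^{n_*}$, and repeat the construction afresh in every successor. We obtain a family $\mathcal S$ such that the collections $\mathcal R(I)$, $I\in\mathcal S$, partition the set of cubes, and
\begin{equation}\label{sparse}
\sum_{I\in\mathcal S,\ I\subset J}|I|\le2|J|\qquad\text{for every cube }J .
\end{equation}

The indices are the triples $\tau=(I,J,\zeta)$, where $I\in\mathcal S$, the cube $J\in\mathcal R(I)$ is $I$-selected, and $\zeta\in Z_J$. Put $\zeta_\tau=\zeta$. We say that $\tau$ \emph{covers} $(x,n)$ if
\[
J_n(x)\in\mathcal R(I),\qquad J_n(x)\subset J,\qquad|b_n(x)\cdot\zeta|\le2m .
\]
Enumerate the indices, and let $\mathcal P_\tau$ be the set of pairs for which $\tau$ is the first covering index. Let $g_I$ be obtained from $g\one_I$ by averaging in $x$ over each successor of $I$, and put $R_\tau g=\one_Jg_I$.

\emph{Proof of (i) and (ii).} The functions $g_I$ and $g$ have the same averages over the cubes of $\mathcal R(I)$, which gives (i). By \eqref{sparse} and \eqref{CET}, for each $y$,
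\[
\sum_{I\in\mathcal S}\int|g_I|^2\dd x\le\int|g|^2\dd x+\sum_{I\in\mathcal S}|I||\langle g\rangle_I|^2\lesssim\int|g|^2\dd x .
\]
Since $G\cdot\#Z_J\lesssim\delta^{-2m}$, (ii) follows.

\emph{Proof of (iii).} Fix $\eta\in\Gamma(4)$, $I\in\mathcal S$ and $J_0\in\mathcal R(I)$. Let $Y$ be the set of $x$ for which there is $n$ with
\begin{equation}\label{defY}
J_n(x)\in\mathcal R(I),\qquad J_n(x)\subset J_0,\qquad|b_n(x)\cdot\eta|\le2,\qquad(x,n)\in\mathcal N .
\end{equation}
We claim that
\begin{equation}\label{mass}
|Y|\le(1+2^d)\delta|J_0| .
\end{equation}
Note that for a pair as in \eqref{defY}, every $I$-selected cube containing $J_n(x)$ belongs to $\mathcal R(I)$. Let $\mathcal M$ be the set of maximal $I$-selected cubes contained in $J_0$. Let $\mathcal U$ be the set of cubes in $J_0$ not contained in a member of $\mathcal M$.

Suppose first that $J_n(x)\subset J\in\mathcal M$, and let $\zeta\in Z_J$ correspond to $\eta$ in Lemma \ref{lemnet}. As $(I,J,\zeta)$ does not cover $(x,n)$, we have $|a(x)\cdot\zeta|>m|a(x)\cdot\eta|$. Such points $x$ have total measure at most $\delta|J_0|$.

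Suppose next that $J_n(x)\in\mathcal U$. Then $x\notin E_J$ for every $I$-selected $J\supsetneq J_0$, since otherwise $(I,J,\eta_J)$ would cover $(x,n)$. Let $U$, of side $2^u\le2^n$, be the smallest member of $\mathcal U$ containing $x$. Then $x$ belongs to
\[
\{x'\in U:\ |b_u(x')\cdot\eta|\le2\}\setminus\bigcup\{E_J:\ J\supsetneq U\text{ is $I$-selected}\}.
\]
This set has measure less than $\delta|U|$, because $U$ is not $I$-selected. The cube $U$ is either a unit cube in $\mathcal U$ or the parent of a member of $\mathcal M$. The unit cubes in $\mathcal U$ and the members of $\mathcal M$ partition $J_0$, so the measures of all such $U$ add up to at most $2^d|J_0|$. This proves \eqref{mass}.

Now let $\xi$ lie in the spectrum of $g$, and put $\eta=\xi/(v_i\cdot\xi)\in\Gamma(4)$. If $\psi(b_n(x)\cdot\xi)\ne0$, then $|b_n(x)\cdot\eta|\le2$. For a cube $U$ of side $2^n$ set
\[
\mu_U=\big|\{x\in U:\ (x,n)\in\mathcal N,\ \psi(b_n(x)\cdot\xi)\ne0\}\big| .
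\]
Each $x$ is counted for $O(1)$ values of $n$. By \eqref{mass}, the sum of $\mu_U$ over $U\in\mathcal R(I)$ with $U\subset J_0$ is $O(\delta|J_0|)$. Apply this also to each $I'\in\mathcal S$ strictly inside $J_0$, in place of both $I$ and $J_0$. By \eqref{sparse} we get $\sum_{U\subset J_0}\mu_U\lesssim\delta|J_0|$ for every cube $J_0$. Property (iii) follows by applying \eqref{CET} to $\widehat g(\cdot,\xi)$ and integrating in $\xi$.
\end{proof}

\section{Proof of Theorem \ref{thmsq}}\label{secpf}

We keep the conventions of Section \ref{sectools}, and write
\[
S_nf=\Big(\sum_{0\le n'\le n}|L_{n'}f|^2\Big)^{1/2},\qquad Sf=S_{n_*}f .
\]
Plancherel's theorem gives $\|Sf(x,\cdot)\|_2^2\lesssim\int\sup_n|\E_n\widehat f(x,\eta)|^2\dd\eta$. By the Fefferman--Stein inequality \cite{FS},
\begin{equation}\label{mixed}
\int\|Sf(x,\cdot)\|_2^{2r}\dd x\lesssim_r\int\|f(x,\cdot)\|_2^{2r}\dd x,\qquad1\le r<\infty .
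\end{equation}

For $q\ge2$, let $\mathrm H(q)$ be the following statement: for every $N\ge1$ there is $C$, independent of $a$ and $n_*$, such that
\begin{equation}\label{Hq}
\int_{\R^d}\Big(\big|\{y:Sf(x,y)>\lambda\}\big|-C\lambda^{-q}\|Sf(x,\cdot)\|_2^2\Big)_+\dd x\le C\lambda^{-N}\|f\|_2^2
\end{equation}
for all $\lambda\ge1$ and all $f\in L^2$ with $|f|\le1$. Chebyshev's inequality gives $\mathrm H(2)$.

\subsection{The inductive step}

\begin{proposition}\label{propstep}
For $q\ge2$, $\mathrm H(q)$ implies $\mathrm H(q+1)$.
\end{proposition}

The proof occupies this subsection, in which constants may depend on $q$ and $N$. Assume $\mathrm H(q)$, fix $f$ and $\lambda$ as in \eqref{Hq}, and put
\[
w_n=\one_{\{S_nf>\lambda\}},\qquad\mathcal E_0(x)=\sum_n\int w_n|L_nf|^2\dd y .
\]
At each point, the terms $|L_nf|^2$ with $w_n=0$ add up to at most $\lambda^2$. Hence
\begin{equation}\label{garsia}
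\big|\{y:Sf(x,y)>2\lambda\}\big|\le\lambda^{-2}\mathcal E_0(x).
\end{equation}
This observation is familiar from the theory of increasing processes \cite{Gar}. Our task is to extract a factor $\lambda^{1-q}$ from the weights $w_n$.

\subsubsection{Density of the level sets}
For a basis $v_1,\dots,v_m$ of $\R^m$ put
\[
Q=\Big\{\sum_rs_rv_r:\ |s_r|\le1\Big\},\qquad\Pi_Q=\Pi_{v_1}\cdots\Pi_{v_m},
\]
and let $\|\cdot\|_Q$ be the norm with unit ball $Q$.

\begin{lemma}\label{lemdens}
Let $C_1,M\ge1$, let $J$ be a cube of side $2^j$, and let $y\in\R^m$. The set of $x\in J$ for which there is $n\le j$ with
\[
\|b_n(x)\|_Q\le C_1,\qquad\Pi_Qw_n(x,y)>\lambda^{\frac12-q}
\]
has measure $\lesssim_{C_1,M}\lambda^{-M}|J|$, uniformly in the basis, $J$ and $y$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. For $x\in J$, let $\widetilde Sf$ be the square function restricted to those $n\le j$ with $\|b_n(x)\|_Q\le C_1$. These $n$ form an initial segment, so $S_nf\le\widetilde Sf$ for each of them. Let $\sigma(x,z)$ be the proportion of $z+Q$ on which $\widetilde Sf(x,\cdot)>\lambda$. The Poisson kernel changes by a bounded factor under unit translations. Therefore, for the same $n$,
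\begin{equation}\label{compare}
\Pi_Qw_n(x,y)\lesssim\Pi_Q\sigma(x,y).
\end{equation}

Fix $z$ and let $f'=f\one_{J\times(z+2Q)}$. On $J\times(z+Q)$ we have, for $n\le j$,
\[
|L_n(f-f')|\le\int_{|s|\,\|b_n(x)\|_Q\ge1}|\check\psi(s)|\dd s\lesssim\|b_n(x)\|_Q .
\]
Summing a geometric series gives $\widetilde Sf\le Sf'+O(C_1)$ there. Thus $|Q|\sigma(x,z)$ is at most the measure of $\{Sf'(x,\cdot)>\lambda/2\}$. By $\mathrm H(q)$ applied to $f'$,
\[
\sigma(x,z)\le C\lambda^{-q}h(x)+e(x),\qquad h(x)=\frac{\|Sf'(x,\cdot)\|_2^2}{|Q|},
\]
where $e\ge0$ and $\int e\lesssim\lambda^{-M-q}|J|$. By \eqref{mixed}, $\int h^r\lesssim_r|J|$ for every $r\geq1$. Taking $r$ large, we conclude that
\[
\int_J\big(\sigma(x,z)-\lambda^{\frac14-q}\big)_+\dd x\lesssim\lambda^{-M-q}|J|
\]
uniformly in $z$. By Jensen's inequality, the same bound holds with $\Pi_Q\sigma(x,y)$ in place of $\sigma(x,z)$. On the set in the statement, \eqref{compare} shows that the new integrand is at least $\lambda^{-q}$ for large $\lambda$. The lemma follows.
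\end{proof}

\subsubsection{Construction of the frequency pieces}
Fix $N\ge1$. Define $\theta\in(0,1)$ and $\delta_1,\dots,\delta_m$ by
\[
\theta^m\big(q-\tfrac12\big)=q-1,\qquad\delta_1=\lambda^{-N},\qquad\delta_i=\lambda^{-N}(\delta_1\cdots\delta_{i-1})^{2m}.
\]
We construct countable families $\mathcal B_0,\dots,\mathcal B_m$. An element $\beta\in\mathcal B_i$ carries a set $\mathcal P_\beta\subset\mathbb X$, a function $f_\beta$, and vectors $v_1,\dots,v_i,\zeta_1,\dots,\zeta_i$. The family $\mathcal B_0$ has one element, with $\mathcal P_\beta=\mathbb X$ and $f_\beta=f$.

Let $1\le i\le m$ and $\beta\in\mathcal B_{i-1}$. Choose $v\ne0$ orthogonal to $\zeta_1,\dots,\zeta_{i-1}$. For each $k\in\Z$ put $v_i=2^kv$, and apply Proposition \ref{propsel} to $v_1,\dots,v_i$ and $\delta_i$. Each resulting $\tau$ defines an element $\beta'=(\beta,k,\tau)$ of $\mathcal B_i$, which inherits the vectors of $\beta$ and has
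\[
v_i=2^kv,\qquad\zeta_i=\zeta_\tau,\qquad\mathcal P_{\beta'}=\mathcal P_\beta\cap\mathcal P_\tau,\qquad f_{\beta'}=R_\tau\,\chi(v_i\cdot D)f_\beta .
\]
The spectrum of $f_{\beta'}$ lies in $\{\frac12\le|v_r\cdot\eta|\le2,\ r\le i\}$. Proposition \ref{propsel}(i) gives
\begin{equation}\label{commute}
L_nf_{\beta'}(x,\cdot)=\chi(v_i\cdot D)L_nf_\beta(x,\cdot),\qquad(x,n)\in\mathcal P_{\beta'} .
\end{equation}
For fixed $\beta$ and $k$, the sets $\mathcal P_{\beta'}$ are disjoint. Also $\sum_k\chi(2^k\cdot)^2\le1$. By \eqref{commute} and induction on $i$, we obtain for almost every $x$
\begin{equation}\label{output}
\sum_{\beta\in\mathcal B_i}\sum_n\one_{\mathcal P_\beta}(x,n)\int|L_nf_\beta|^2\dd y\le\|Sf(x,\cdot)\|_2^2 .
\end{equation}
Proposition \ref{propsel}(ii) gives in the same way
\begin{equation}\label{input}
\sum_{\beta\in\mathcal B_i}\|f_\beta\|_2^2\lesssim(\delta_1\cdots\delta_i)^{-2m}\|f\|_2^2 .
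\end{equation}

For $1\le i\le m$ define
\[
\mathcal E_i(x)=\sum_{\beta\in\mathcal B_i}\sum_n\one_{\mathcal P_\beta}(x,n)\int\big(\Pi_{v_1}\cdots\Pi_{v_i}w_n\big)^{\theta^i}|L_nf_\beta|^2\dd y ,
\]
where the vectors are those of $\beta$. Apply Lemma \ref{lemLP} to each integral in $\mathcal E_{i-1}(x)$, in the direction $v$ chosen for $\beta$. By Jensen's inequality, the weight of the $k$-th term is at most $(\Pi_{v_1}\cdots\Pi_{v_i}w_n)^{\theta^i}$ with $v_i=2^kv$.

If $(x,n)$ lies in one of the sets $\mathcal P_\tau$ associated with $(\beta,k)$, then \eqref{commute} bounds this term by the corresponding term of $\mathcal E_i(x)$. Otherwise we bound the weight by $1$, and use Proposition \ref{propsel}(iii) with $g=\chi(v_i\cdot D)f_\beta$. Thus $\mathcal E_{i-1}\lesssim\mathcal E_i+e_i$, where $e_i\ge0$ and, by \eqref{input},
\begin{equation}\label{errors}
\int e_i\dd x\lesssim\delta_i\sum_{\beta\in\mathcal B_{i-1}}\|f_\beta\|_2^2\lesssim\lambda^{-N}\|f\|_2^2 .
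\end{equation}
Consequently
\begin{equation}\label{chain}
\mathcal E_0\lesssim\mathcal E_m+e_1+\dots+e_m .
\end{equation}

\subsubsection{Estimate of $\mathcal E_m$}
Fix $\beta\in\mathcal B_m$. By construction,
\[
v_r\cdot\zeta_r=1,\qquad v_s\cdot\zeta_r=0\quad(s>r),\qquad|v_s\cdot\zeta_r|\le4m\quad(s<r).
\]
Hence $v_1,\dots,v_m$ is a basis. Let $Q$ be the associated parallelepiped. If $(x,n)\in\mathcal P_\beta$, then $|b_n(x)\cdot\zeta_r|\le2m$ for all $r$. Solving this triangular system for the coordinates of $b_n(x)$ gives
\[
\|b_n(x)\|_Q\le C_1,\qquad C_1=C_1(m).
\]
On the spectrum of $f_\beta$ we have $|b_n(x)\cdot\eta|\le2m\|b_n(x)\|_Q$. So the only pairs $(x,n)\in\mathcal P_\beta$ that contribute to $\mathcal E_m$ satisfy
\begin{equation}\label{active}
\frac{c_0}{2m}\le\|b_n(x)\|_Q\le C_1 ,
\end{equation}
and for each $x$ this leaves $O(1)$ values of $n$.

Under \eqref{active}, the symbols $\psi(b_n(x)\cdot\eta)\prod_r\phi(v_r\cdot\eta/2)$, with $\phi$ as in Section \ref{secred}, form a bounded subset of $C_c^\infty$ in the coordinates $v_r\cdot\eta$. Their kernels are therefore dominated by a constant times the kernel of $\Pi_Q$, and
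\begin{equation}\label{ptw}
|L_nf_\beta|^2\lesssim\Pi_Q\big(|\E_nf_\beta|^2\big).
\end{equation}

Split each integral in $\mathcal E_m$ according to whether $\Pi_Qw_n\le\lambda^{\frac12-q}$. Where this holds, the weight is at most $\lambda^{1-q}$, by the choice of $\theta$. Elsewhere it is at most $1$. By \eqref{output} and \eqref{ptw},
\begin{equation}\label{Em}
\mathcal E_m(x)\lesssim\lambda^{1-q}\|Sf(x,\cdot)\|_2^2+\sum_{\beta\in\mathcal B_m}e_\beta(x).
\end{equation}
Here
\[
e_\beta(x)=\sum_n\int\one_{\mathcal Y_\beta}(x,y,n)\,\Pi_Q\big(|\E_nf_\beta|^2\big)(x,y)\dd y ,
\]
and $\mathcal Y_\beta$ is the set of $(x,y,n)$ satisfying \eqref{active} and $\Pi_Qw_n(x,y)>\lambda^{\frac12-q}$.

Fix $y$. For a cube $U$ of side $2^n$ let $\mu_U=|\{x\in U:(x,y,n)\in\mathcal Y_\beta\}|$. Each $x$ is counted $O(1)$ times, so Lemma \ref{lemdens} gives
\[
\sum_{U\subset J}\mu_U\lesssim_M\lambda^{-M}|J|\qquad\text{for every cube }J .
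\]
Apply \eqref{CET} to $f_\beta(\cdot,y-z)$. Integrating in $z$ against the kernel of $\Pi_Q$, and then in $y$, we get
\[
\int e_\beta\dd x\lesssim_M\lambda^{-M}\|f_\beta\|_2^2 .
\]
The factor $(\delta_1\cdots\delta_m)^{-2m}$ in \eqref{input} equals $\lambda^{N'}$, where $N'$ depends only on $N$ and $m$. The choice $M=N+N'$ gives
\begin{equation}\label{last}
\sum_{\beta\in\mathcal B_m}\int e_\beta\dd x\lesssim\lambda^{-N}\|f\|_2^2 .
\end{equation}

Combining \eqref{garsia}, \eqref{errors}, \eqref{chain}, \eqref{Em} and \eqref{last}, we arrive at
\[
\big|\{y:Sf(x,y)>2\lambda\}\big|\lesssim\lambda^{-q-1}\|Sf(x,\cdot)\|_2^2+e(x),\qquad\int e\dd x\lesssim\lambda^{-N}\|f\|_2^2 ,
\]
with $e\ge0$. This is $\mathrm H(q+1)$ for levels at least $2$. Levels between $1$ and $2$ are covered by Chebyshev's inequality. Proposition \ref{propstep} is proved.

\subsection{Conclusion}
By induction, $\mathrm H(q)$ holds for every integer $q\ge2$. Let $F\subset\R^{d+m}$ have finite measure. Apply \eqref{Hq} with $f=\one_F$ and $N=q$, and use \eqref{mixed} with $r=1$. This gives
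\[
\big|\{S\one_F>\lambda\}\big|\lesssim_q\lambda^{-q}|F|,\qquad\lambda\ge1 .
\]
For $\lambda<1$ the same inequality follows from the $L^2$ bound. Thus the sublinear operator $S$ is bounded on $L^2$ and is of restricted weak type $(q,q)$ for arbitrarily large $q$, uniformly in $a$ and $n_*$. Marcinkiewicz interpolation yields Theorem \ref{thmsq}, and with it Theorem \ref{thmmain}. \qed

\begin{thebibliography}{99}

\bibitem{BO} R. Ba\~nuelos and A. Os\c{e}kowski, \emph{Sharp weighted $L^2$ inequalities for square functions}, arXiv:1603.07618.

\bibitem{BT} M. Bateman and C. Thiele, \emph{$L^p$ estimates for the Hilbert transforms along a one-variable vector field}, Anal. PDE \textbf{6} (2013), 1577--1600.

\bibitem{CNSW} M. Christ, A. Nagel, E. M. Stein and S. Wainger, \emph{Singular and maximal Radon transforms: analysis and geometry}, Ann. of Math. (2) \textbf{150} (1999), 489--577.

\bibitem{Cla} K. L. Clarkson, \emph{New applications of random sampling in computational geometry}, Discrete Comput. Geom. \textbf{2} (1987), 195--222.

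\bibitem{Fef71} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. (2) \textbf{94} (1971), 330--336.

\bibitem{Fef73} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. (2) \textbf{98} (1973), 551--571.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{Gar} A. M. Garsia, \emph{Martingale inequalities: seminar notes on recent progress}, W. A. Benjamin, Reading, MA, 1973.

\bibitem{GHLR} S. Guo, J. Hickman, V. Lie and J. Roos, \emph{Maximal operators and Hilbert transforms along variable non-flat homogeneous curves}, Proc. Lond. Math. Soc. (3) \textbf{115} (2017), 177--219.

\bibitem{HW} D. Haussler and E. Welzl, \emph{$\epsilon$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6711--6742.

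\bibitem{Lie} V. Lie, \emph{A unified approach to three themes in harmonic analysis (I \& II)}, arXiv:1902.03807.

\bibitem{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. \textbf{112} (2002), 281--305.

\bibitem{SW78} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

\bibitem{SW01} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. \textbf{8} (2001), 789--800.

\end{thebibliography}

\end{document}
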